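\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\qb}{\bar{\mathbb Q}}
\newcommand{\mb}{\bar M}
\newcommand{\mbd}{\bar M^{\mathrm{deg}}}
\newcommand{\cmp}{\mathcal M_{\mathcal P}}
\newcommand{\absg}{\underline A_g}
\newcommand{\nf}{\mathfrak f}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Rational points, Lyness cycles and the icosahedron surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main theorem of Fan and von K\"anel on non-degenerate varieties over $\QQ$, and of their effective Mordell theorem for curves in the icosahedron surface. The proof of the first result needs no integral moduli theory. It obtains the genus bound geometrically, as they had asked. For the second result we attach to a rational point an explicit abelian surface over $\QQ$, in general the Jacobian of a curve whose Weierstrass points come from a Lyness cycle. Polynomial identities then replace the theory of Hilbert modular surfaces. The height bound $10^{10^{12}}\nu^{24}$ improves to $10^9\nu^2$.
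\end{abstract}

\section{Introduction}

Let $X$ be a variety over $\QQ$. Fan and von K\"anel \cite{FK} call $X$ non-degenerate if it has a complete birational model inside a moduli space of abelian varieties which avoids the branch locus. Their main theorem \cite[Thm 4.1]{FK} deduces that a dense open subset of $X$ has only finitely many rational points. Its principal application \cite[Thms C and E]{FK} is an explicit height bound for non-degenerate curves in the icosahedron surface. This note contains short proofs of both results. They use no lemma of \cite{FK}, nothing from the work of von K\"anel and Kret \cite{vKK} on which \cite{FK} rests, and no previously known case of the effective Shafarevich conjecture.

\subsection{Non-degenerate varieties}

Let $M$ be a coarse moduli scheme over $\QQ$ of finite level, with branch locus $B$ and a compactification $\mb$. Put $\mbd=B\cup(\mb\setminus M)$. The terminology is recalled in Section~\ref{sec:moduli}.

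\begin{thmA}
The following statements hold.
\begin{itemize}
\item[(i)] Suppose that $X$ is non-degenerate in $\mb$. Then some dense open $U\subseteq X$ is a coarse moduli scheme over $\QQ$ of finite level with empty branch locus, whose forgetful map defines a Par\v{s}in construction $U(\QQ)\to\absg(T)$. In particular $U(\QQ)$ is finite. Any dense open $U$ admitting an open immersion into a non-degenerate model will do.
\item[(ii)] If $M$ is rational over $\QQ$, then every integral variety over $\QQ$ of dimension less than $\dim M$ has a model in $\mb$. If $\mb$ is integral and projective and $1\leq n<\dim\mb-\dim\mbd$, then $\mb$ has infinitely many integral closed subschemes of dimension $n$ disjoint from $\mbd$.
\item[(iii)] A curve over $\QQ$ which is non-degenerate in $\mb$ has geometric genus $\geq2$.
\end{itemize}
\end{thmA}

This is \cite[Thm 4.1]{FK}, without the hypothesis that $M$ has a tame integral model. In (ii) one has to read $\dim\emptyset=0$.

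As in \cite{FK}, and earlier in \cite{Sz,Ul,JL}, part (i) comes from the Chevalley--Weil argument. We spread out a single abelian scheme rather than a moduli problem. In \cite{FK} part (iii) is deduced from Faltings' theorem over number fields, and the authors ask for a geometric proof. The classical application of Liouville's theorem to period maps provides one.

\subsection{Ico models}

The icosahedron surface is
\[
S\subset\PP^4_\QQ:\quad \sigma_2=0=\sigma_4,
\]
where $\sigma_k$ is the $k$-th elementary symmetric polynomial. We write points $x\in S(\QQ)$ with coprime integer coordinates, so that the Weil height is $h(x)=\log\max|x_i|$. For an integer $\nu\geq1$, we call $x$ \emph{$\nu$-integral} if every prime dividing four of its coordinates divides $\nu$.

\begin{thmB}
Every $\nu$-integral point $x\in S(\QQ)$ satisfies $h(x)\leq 10^9\nu^2$.
\end{thmB}

\paragraph{Effective Mordell.} An ico model is a curve $X_f\subset S$ cut out by homogeneous polynomials $f_j\in\ZZ[x_0,\dots,x_4]$ of degrees $n_j\geq1$. Let $a_{ij}$ be the coefficient of $x_i^{n_j}$ in $f_j$. The model is non-degenerate if for each $i$ some $a_{ij}$ is nonzero. Let $\nu_f$ be the radical of the product of the nonzero $a_{ij}$.

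\begin{corC}
Let $X_f$ be a non-degenerate ico model.
\begin{itemize}
\item[(i)] Every $x\in X_f(\QQ)$ satisfies $h(x)\leq10^9\nu_f^2$.
\item[(ii)] Let $X$ be an integral curve over $\QQ$, with the Weil height $h$ given by a finite morphism $X\to\PP^n$. Let $U\subseteq X$ be a dense open with a dominant open immersion into $X_f$. Then every $x\in U(\QQ)$ satisfies $h(x)\leq10^9d_X\nu_f^2+h(X)$.
\end{itemize}
\end{corC}

Here $d_X$ and $h(X)$ are the normalized degree and the height of $X$, as defined in \cite[\S7.2]{FK}. With $10^{10^{12}}\nu_f^{24}$ in place of $10^9\nu_f^2$, these are the bounds of Theorems E and C of \cite{FK}. The applications to plane curves and Fermat equations are deduced there from these bounds. We do not reprove the corollary for arbitrary coarse Hilbert moduli schemes \cite[Cor 4.2, Thm G\,(ii)]{FK}, which continues to depend on \cite{vKK}.

\paragraph{Known height bounds.} The bounds of \cite{FK} come from \cite{vKK}, where Theorem~B is proved with $10^{10^{12}}\nu^{24}$. That proof extends Hirzebruch's description \cite{Hi} of $S$ as a Hilbert modular surface to $\ZZ[1/30]$, using integral compactifications, Hirzebruch--Zagier divisors and Eisenstein series. It produces abelian surfaces over number fields. Those without CM are brought back to $\QQ$ by Weil restriction, where the effective Shafarevich theorem of \cite{vK21} applies. Those with CM are treated by the averaged Colmez conjecture.

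None of these steps occurs below. The deep inputs we keep are modularity, the isogeny estimate and the comparison of theta and Faltings heights, all of which the earlier proof uses too.

An effective Mordell bound for all plane curves of genus $\geq2$ has been announced by Alp\"oge and an anonymous collaborator. In the form quoted in \cite[\S2.1]{As}, it depends on the degree and on all coefficients of the curve, unlike Corollary~C\,(i). We do not use it.

\paragraph{Main idea.} Suppose that no coordinate of $x\in S(\QQ)$ vanishes. Read indices modulo $5$ and put
\begin{equation}\label{eq:curve}
y_i=\frac1{x_i},\qquad u_i=\frac{y_i}{y_{i-1}+y_{i+1}},\qquad C_x:\ v^2=z\prod_{i=0}^4(z-u_i).
\end{equation}
The equations of $S$ give the Lyness recurrence $u_{i-1}u_{i+1}=1+u_i$. This produces real multiplication by $\QQ(\sqrt5)$ on the Jacobian of $C_x$, defined over $\QQ$. Moreover the fourth powers of the theta constants of $C_x$ are proportional, up to sign, to the ten sums $x_i+x_j$. So the height and the bad primes of the Jacobian can be read off from $x$, and $C_x$ can be used like a Frey curve.

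\paragraph{Origin of the ideas.} The strategy of combining modularity with isogeny estimates is that of \cite{vK21,vKK,FK}. After the substitution $z\mapsto-1/z$, the curves $C_x$ and their correspondences belong to the family of Humbert and Mestre \cite{Me}; see also \cite[\S4.3]{GKS}. Explicit level two moduli for such curves were studied in \cite{ST,Wi,Ha}. The recurrence is named after Lyness \cite{Ly}, but it appears already in Gauss' work on the pentagramma mirificum \cite{Sc}, together with the first identity in \eqref{eq:gauss}. Lemma~\ref{lem:newform} extends to higher dimension the modular degree argument of Frey \cite{Fr}, Murty--Pasten \cite{MP} and von K\"anel \cite{vK14}. It uses Ribet's relation between modular degrees and congruences; see \cite{ARS}. What we add is the formula \eqref{eq:curve}, Lemma~\ref{lem:coordinates}, and the resulting direct route from a point of $S$ to a newform.

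\subsection{Outline}

Sections~\ref{sec:notation} and \ref{sec:moduli} fix the terminology and list the quoted theorems. Section~\ref{sec:A} proves Theorem~A. The remaining sections are independent of Sections~\ref{sec:moduli} and \ref{sec:A}. Section~\ref{sec:B} reduces Theorem~B and Corollary~C to two propositions, which are proved in Sections~\ref{sec:frey} and \ref{sec:height}.

\section{Notation and conventions}\label{sec:notation}

A variety is a separated scheme of finite type over a field. A curve is a variety of pure dimension one. It has geometric genus $\geq2$ if this holds for all its reduced geometric irreducible components. Endomorphisms and isogenies of abelian varieties over $\QQ$ are defined over $\QQ$. We write $\absg(T)$ for the set of isomorphism classes of abelian schemes of relative dimension $g$ over $T$.

\paragraph{Heights.} The stable Faltings height $h_F(A)$ is normalized by $\|\omega\|^2=(2\pi)^{-g}|\int_{A(\CC)}\omega\wedge\bar\omega|$. If $A$ is principally polarized, its theta constants are the values $\theta_m(\tau,0)$ with $m\in\{0,\frac12\}^{2g}$ at a period matrix $\tau$. The theta height $h_\Theta(A)$ is the Weil height of the projective point they define, with the $\ell^2$-norm at infinity.

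\paragraph{Quoted results.} Besides standard facts, we use the following published theorems.
\begin{itemize}
\item[(F)] \emph{Finiteness} \cite{Fa,Za}. If $T$ is a dense open of the spectrum of the ring of integers of a number field, then $\absg(T)$ is finite.

\item[(T)] \emph{Thomae's formula} \cite[Ch.~IIIa, \S8]{Mu}. Let $W\subset\QQ$ have six elements and let $A$ be the Jacobian of $v^2=\prod_{r\in W}(z-r)$. For each of the ten partitions $W=I\sqcup I'$ into triples, put
\[
D_I=D_{I'}=\prod_{\{r,s\}\subset I}|r-s|\prod_{\{r,s\}\subset I'}|r-s|.
\]
Then $A$ has ten nonzero theta constants, and their fourth powers are proportional to the $D_I$ up to sign. For $v^2=(z-r_1)(z-r_2)(z-r_3)$ there are three, with fourth powers proportional to the $r_i-r_j$ up to sign.

\item[(R)] \emph{Reduction} \cite[\S10]{DDMM}. The surface $A$ in (T) has potentially good reduction at an odd prime $p$ unless some $p$-adic disc contains exactly two or exactly four points of $W$.

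\item[(M)] \emph{Modularity} \cite[\S4.7]{Se}, \cite{KW,Ca}. Let $A$ be an abelian variety over $\QQ$ such that $\End(A)\otimes\QQ$ is a totally real field of degree $d=\dim A$. Then $A$ is isogenous to the optimal quotient $A_\nf$ of $J_0(N)$ attached to a newform $\nf$ of weight two for some $\Gamma_0(N)$, and $A$ has conductor $N^d$.

\item[(C)] \emph{Conductors} \cite[Thm 6.2]{BK}. The exponent of $2$ in the conductor of an abelian surface over $\QQ$ is at most $20$.

\item[(I)] \emph{Isogenies} (Masser--W\"ustholz, in the form \cite[Thm 1.4]{GR}). Isogenous abelian surfaces $A',A$ over $\QQ$ are linked by an isogeny $A'\to A$ of degree at most
\[
\delta=\bigl(28^{256}\max(h_F(A'),1)^2\bigr)^{8192}.
\]
Hence $h_F(A)\leq h_F(A')+\frac12\log\delta$ by \cite[Lem 5]{Fa}.

\item[(H)] \emph{Comparison of heights} (Bost--David, Pazuki \cite[Cor 1.3\,(2)]{Pa}, with $g=r=2$). If $A$ is a principally polarized abelian surface and $H\geq\max(h_F(A),1)$, then
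\[
h_\Theta(A)\leq\tfrac12H+3\cdot10^6\log(H+2).
\]
\end{itemize}
Theorem~A uses only (F).

\section{Moduli formalism}\label{sec:moduli}

We recall the definitions of \cite[\S\S3--4]{FK} over the base $\QQ$.

\paragraph{Coarse moduli schemes.} A moduli problem is a presheaf $\mathcal P$ on the category of abelian schemes of relative dimension $g$ over $\QQ$-schemes, with cartesian morphisms. Let $\cmp$ be the category of pairs $(A,\alpha)$ with $\alpha\in\mathcal P(A)$. A variety $M$ over $\QQ$ is a \emph{coarse moduli scheme of finite level} if, for some $\mathcal P$, the following hold.
\begin{itemize}
\item[(a)] The category $\cmp$ is a separated Deligne--Mumford stack of finite type over $\QQ$, with coarse moduli space $\pi:\cmp\to M$.
\item[(b)] The set $\mathcal P(A)/\Aut(A)$ is finite for each $A$ over an algebraic extension of $\QQ$.
\item[(c)] There is a finite \'etale cover $M'\to\cmp$ by a scheme.
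\end{itemize}
The \emph{branch locus} $B$ is the complement of the largest open of $M$ over which $\pi$ is \'etale. The \emph{forgetful map} $\phi:M(\qb)\to\absg(\qb)$ sends $\pi(A,\alpha)$ to $A$. Its fibres are the finite sets in (b).

\paragraph{Models.} A \emph{model} of $X$ in $\mb$ is a closed subscheme $Y\subseteq\mb$ such that $X$ and $Y$ have isomorphic dense open subschemes. If $Y\cap\mbd=\emptyset$, then $Y$ is called non-degenerate, and $X$ is \emph{non-degenerate in $\mb$}.

\paragraph{Par\v{s}in constructions.} A \emph{Par\v{s}in construction} is a map $U(\QQ)\to\absg(T)$ with finite fibres, for some $T$ as in (F). It is defined by the forgetful map if the two maps agree after base change to $\qb$.

\section{Proof of Theorem A}\label{sec:A}

Parts (i) and (iii) use the same family. Let $Y$ be a non-degenerate model of $X$ and put $Z=M'\times_MY$. The variety $Y$ is proper. Since $\pi$ is proper, surjective and \'etale over $M\setminus B$, the morphism $Z\to Y$ is a finite \'etale cover. The morphism $Z\to\cmp$ gives an abelian scheme $\mathcal A\to Z$ such that
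\begin{equation}\label{eq:family}
\mathcal A_z\cong\phi(y)\quad\text{whenever }z\in Z(\qb)\text{ lies over }y\in Y(\qb).
\end{equation}

\begin{proof}[Proof of (i)]
Identify a dense open $U\subseteq X$ with an open of $Y$. Let $\mathcal P'(A)\subseteq\mathcal P(A)$ consist of those $\alpha$ for which the morphism $\pi(A,\alpha)$, from the base of $A$ to $M$, factors through $U$. Then $\mathcal M_{\mathcal P'}=\cmp\times_MU$. In characteristic zero coarse moduli spaces commute with arbitrary base change \cite[Lem 2.3.3]{AV}, so $U$ is the coarse moduli space of this stack. Conditions (a)--(c), the \'etaleness of $\pi$ and the forgetful map all restrict to $U$. This proves the first assertion.

Choose $n$ such that $\mathcal A\to Z\to Y$ extends over $\ZZ[1/n]$ to an abelian scheme over a finite \'etale cover of a proper scheme. Let $m$ bound the degree of the cover. By Hermite's theorem, the number fields of degree $\leq m$ unramified outside $n$ generate a number field $K$. Put $T=\operatorname{Spec}\mathcal O_K[1/n]$.

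By properness, each $y\in U(\QQ)$ extends to a $\ZZ[1/n]$-point of $Y$. The fibre of $Z$ over this point is finite \'etale of degree $\leq m$, so it has a $T$-point $z$. Send $y$ to $\mathcal A_z\in\absg(T)$. By \eqref{eq:family} this map is defined by $\phi$, and hence it has finite fibres. Now (F) shows that $U(\QQ)$ is finite.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $m=\dim M$. If $M$ is rational, then it has an open subset isomorphic to $\{G\neq0\}\subseteq\mathbb A^m$ for some nonzero polynomial $G$. Let $X$ be integral with $\dim X<m$. The primitive element theorem gives $\QQ(X)=\QQ(\xi_1,\dots,\xi_m)$ for suitable $\xi_i$. The polynomial $a\mapsto G(\xi+a)$ is nonzero, so it does not vanish at some $a\in\QQ^m$. Then $\xi+a$ defines a point of $M$ with residue field $\QQ(X)$. Its closure in $\mb$ is a model of $X$.

For the second assertion, take a finite surjection $\rho:\mb\to\PP^m$ by Noether normalization. Since $n+\dim\mbd<m$, the $n$-planes missing $\rho(\mbd)$ form a dense open subset of a Grassmannian of positive dimension. Infinitely many such planes $L$ are therefore defined over $\QQ$. For each of them choose a reduced irreducible component of $\rho^{-1}(L)$ which maps onto $L$. These components are distinct, have dimension $n$ and miss $\mbd$.
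\end{proof}

\begin{proof}[Proof of (iii)]
Suppose that the normalization $C$ of a component of $Y_{\qb}$ has genus $\leq1$. A connected component $C'$ of $C\times_YZ$ is finite \'etale over $C$, so it also has genus $\leq1$. Hence there is a surjective holomorphic map $\CC\to C'(\CC)$.

A polarization of the generic fibre of $\mathcal A_{C'}$ extends over the smooth curve $C'$. The pullback of this family to $\CC$ thus has a holomorphic period map to the Siegel upper half space. That space is isomorphic to a bounded domain, so the map is constant by Liouville's theorem. All fibres over $C'(\qb)$ are therefore isomorphic over $\CC$, and hence over $\qb$. By \eqref{eq:family} the map $\phi$ has an infinite fibre, contradicting (b).
\end{proof}

\section{Rational points on the icosahedron surface}\label{sec:B}

In this section we deduce Theorem~B and Corollary~C from the following two statements.

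\begin{proposition}\label{prop:frey}
For each $\nu$-integral $x\in S(\QQ)$ there is a principally polarized abelian surface $A$ over $\QQ$ with the following properties.
\begin{itemize}
\item[(i)] All points of $A[2]$ are rational, and some $\varepsilon\in\End(A)$ satisfies $\varepsilon^2+\varepsilon=1$.
\item[(ii)] The surface $A$ has potentially good reduction at each prime $p\nmid2\nu$.
\item[(iii)] One has $h(x)\leq4h_\Theta(A)+\log3$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:height}
Every abelian surface $A$ over $\QQ$ with properties (i) and (ii) satisfies $h_F(A)\leq4\cdot10^6\nu^2$.
\end{proposition}

\begin{proof}[Proof of Theorem B]
Apply (H) to the surface of Proposition~\ref{prop:frey}, with $H=4\cdot10^6\nu^2$. Since $\log(H+2)\leq16\nu^2$, we obtain
\begin{equation}\label{eq:final}
h(x)\leq 2H+12\cdot10^6\log(H+2)+\log3\leq3\cdot10^8\nu^2.
\end{equation}
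This implies the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $x\in X_f(\QQ)$, and suppose that a prime $p$ divides all coordinates except $x_i$. Then $0=f_j(x)\equiv a_{ij}x_i^{n_j}$ modulo $p$, so $p\mid a_{ij}$ for all $j$. One of these coefficients is nonzero, whence $p\mid\nu_f$. Thus $x$ is $\nu_f$-integral, and (i) follows.

We pass to (ii) as in \cite{FK}. Let $x'\in X_f(\QQ)$ be the image of $x\in U(\QQ)$. R\'emond's comparison of heights on a curve \cite[Prop 5.2]{Re}, applied to the normalization of $X$, gives $h(x)\leq d_Xh_2(x')+h(X)$. Here $h_2\leq h+\frac12\log5$ is the $\ell^2$-height on $\PP^4$. Now apply \eqref{eq:final} to $x'$.
\end{proof}

\section{An explicit Par\v{s}in construction}\label{sec:frey}

In this section we prove Proposition~\ref{prop:frey}. Indices are read modulo $5$. A \emph{cycle} is a tuple $(t_0,\dots,t_4)$ of nonzero algebraic numbers with
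\[
t_{i-1}t_{i+1}=1+t_i\quad\text{for all }i.
\]
No entry of a cycle equals $-1$. On $S$ we shall use the identity
\begin{equation}\label{eq:sums}
\prod_{j\neq i}(x_i+x_j)=x_i^4+\sigma_2(x)x_i^2+\sigma_4(x)=x_i^4.
\end{equation}
It shows in particular that the $u_i$ in \eqref{eq:curve} are defined when all $x_i$ are nonzero.

\begin{lemma}\label{lem:coordinates}
Suppose that all coordinates of $x\in S(\QQ)$ are nonzero. Then $(u_i)$ is a cycle and $W=\{0,u_0,\dots,u_4\}$ has six elements. Moreover there is $\mu\in\QQ^\times$ such that the ten numbers $D_I$ of (T) are, in some order, the ten numbers $|\mu(x_i+x_j)|$ with $i<j$.
\end{lemma}

\begin{lemma}\label{lem:rm}
If $(u_i)$ is a cycle of distinct rational numbers, then the Jacobian of $v^2=z\prod(z-u_i)$ has an endomorphism $\varepsilon$ over $\QQ$ with $\varepsilon^2+\varepsilon=1$.
\end{lemma}

For example, $y=(22,5,-21,-12,6)$ gives the cycle $u=(2,5,3,\frac45,\frac35)$.

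\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:coordinates}]
The equations of $S$ say that $\sigma_1(y)=\sigma_3(y)=0$. Given $\sigma_1(y)=0$, the equation $\sigma_3(y)=0$ can be written in either of the forms
\begin{align*}
y_1y_4(y_1+y_4)&=-(y_0+y_2)(y_0+y_3)(y_2+y_3),\\
y_0(y_1+y_3)(y_2+y_4)&=y_1y_3(y_1+y_3)+y_2y_4(y_2+y_4).
\end{align*}
The first gives
\begin{equation}\label{eq:lyness}
u_4u_1=-\frac{y_2+y_3}{y_1+y_4}=1+u_0.
\end{equation}
By cyclic symmetry $(u_i)$ is a cycle.

The second form gives $y_0=y_1u_3+y_4u_2$. As $y_0=u_0(y_1+y_4)$, we get $(u_2-u_0)/y_1=(u_0-u_3)/y_4$. By cyclic symmetry there is thus $\lambda\in\QQ$ such that, for all $i$,
\[
u_{i+1}-u_{i-1}=\lambda y_i,\qquad\text{and hence}\qquad u_{i+2}-u_{i-2}=\lambda(y_{i-1}+y_{i+1}).
\]
If $\lambda$ were zero, all $u_i$ would equal a rational root of $u^2=1+u$. So $\lambda\neq0$, and $W$ has six elements.

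Put $\mu=\lambda^4\prod y_i$. Multiplying the differences, and using \eqref{eq:lyness} for the second partition, we find
\begin{align*}
D_{\{0,u_2,u_3\}}&=\lambda^4\,|u_2u_3(y_1+y_4)\cdot y_0(y_1+y_3)(y_2+y_4)|\\
&=\lambda^4\,|y_0y_2y_3(y_1+y_4)|=|\mu(x_1+x_4)|,\\[2pt]
D_{\{0,u_1,u_4\}}&=\lambda^4\,|u_1u_4y_0\cdot y_1y_4(y_1+y_4)|\\
&=\lambda^4\,|y_0y_1y_4(y_2+y_3)|=|\mu(x_2+x_3)|.
\end{align*}
Rotating the indices gives all ten partitions and all ten sums.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rm}]
Put $\kappa=\prod u_i$ and $P(z)=\prod(z-u_i)$. Let $(t_i)$ be any cycle with product $\kappa$. The recurrence gives
\[
\frac{\kappa}{1+t_0}=t_0t_2t_3=(1+t_1)t_3=1+t_2+t_3.
\]
Multiplying by $1+t_0$ gives the first identity below, and summing over the rotations then gives the second. The third is the product of the five recurrence relations:
\begin{equation}\label{eq:gauss}
\kappa=3+\sum t_i,\qquad \sum\frac{1}{1+t_i}=\frac{2\kappa-1}{\kappa},\qquad\prod(1+t_i)=\kappa^2.
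\end{equation}
So $\kappa$ determines the coefficient of $z^4$ in $\prod(z-t_i)$, its value at $0$, and its value and derivative at $-1$. Comparing with $P$, we obtain a constant $c$ such that
\begin{equation}\label{eq:pencil}
\prod(z-t_i)=P(z)-c\,z(z+1)^2.
\end{equation}

With $w=v/(z(z+1))$ the curve becomes
\[
C:\quad P(z)=w^2z(z+1)^2.
\]
Let $Q_0=(t_0,w_0)\in C(\qb)$ with $t_0\neq0,-1,\infty$. Let $t_1,t_4$ be the roots of the quadratic equation
\begin{equation}\label{eq:quadratic}
(1+t_0)(1+z)(1+t_0+z)=\kappa t_0z.
\end{equation}
Then $t_1t_4=1+t_0$. Setting $t_2=(1+t_1)/t_0$ and $t_3=(1+t_0+t_1)/(t_0t_1)$ gives a cycle with product $\kappa$. Conversely these formulas hold in every cycle with product $\kappa$. Therefore $t_{i-1},t_{i+1}$ are the roots of \eqref{eq:quadratic} with $t_i$ in place of $t_0$.

Putting $z=t_0$ in \eqref{eq:pencil} shows that $c=w_0^2$. Hence the points $Q_i=(t_i,w_0)$ lie on $C$, and $\sum Q_i$ is the fibre of $w:C\to\PP^1$ over $w_0$.

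The rule $Q_0\mapsto Q_1+Q_4$ is a correspondence $\varepsilon$ on $C$ defined over $\QQ$. It sends each $Q_i$ to $Q_{i-1}+Q_{i+1}$, so
\[
(\varepsilon^2+\varepsilon-1)Q_0=(2Q_0+Q_2+Q_3)+(Q_1+Q_4)-Q_0=\sum Q_i.
\]
All fibres of $w$ are linearly equivalent. Thus $\varepsilon^2+\varepsilon-1$ vanishes on the Jacobian.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:frey}}

\begin{proof}
Suppose first that all $x_i$ are nonzero, and let $A$ be the Jacobian of $C_x$. The Weierstrass points of $C_x$ are rational, so the two lemmas give (i). By (T) and Lemma~\ref{lem:coordinates}, the projective point $(x_i+x_j)_{i<j}$ has Weil height at most $4h_\Theta(A)$. This gives (iii), because
\[
2x_i=(x_i+x_j)+(x_i+x_k)-(x_j+x_k).
\]

To prove (ii), let $p\nmid2\nu$. We claim that $p$ divides at most one of the ten sums $x_i+x_j$. By \eqref{eq:sums}, a prime dividing $x_i+x_j$ divides both $x_i$ and $x_j$. If $p$ divided two sums, it would divide three coordinates, and then a fourth one since $\sigma_2(x)=0$. This is impossible as $x$ is $\nu$-integral.

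Assume that $A$ does not have potentially good reduction at $p$. By (R), some $p$-adic disc separates two points $r_1,r_2$ of $W$ from the other four. Number the latter $r_3,\dots,r_6$ in any way. By the ultrametric inequality, the left side of
\[
\left(\frac{(r_1-r_2)(r_3-r_4)}{(r_1-r_3)(r_2-r_4)}\right)^2=\frac{D_{125}D_{126}}{D_{135}D_{136}}
\]
has positive valuation at $p$. Here $D_{ijk}=D_{\{r_i,r_j,r_k\}}$, and the equality is immediate from the definition. All $D_I/\mu$ are integers, so $p$ divides $D_{125}/\mu$ or $D_{126}/\mu$. Exchanging $(r_3,r_4)$ with $(r_5,r_6)$ shows that $p$ also divides $D_{123}/\mu$ or $D_{124}/\mu$. By Lemma~\ref{lem:coordinates} this contradicts the claim.

Suppose now that some coordinate of $x$ vanishes. Then $\sigma_4(x)=0$ forces a second one to vanish. A third zero would give a fourth by $\sigma_2(x)=0$, which is excluded. Up to order and sign we thus have
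\[
x=(0,0,bc,ca,ab),\qquad a+b+c=0,
\]
with nonzero coprime integers $a,b,c$. Each prime factor of $abc$ divides four coordinates, and hence divides $\nu$. So the Frey curve $E:v^2=z(z-a)(z+b)$ has good reduction outside $2\nu$.

Take $A=E^2$ with the product polarization and $\varepsilon=\left(\begin{smallmatrix}0&1\\1&-1\end{smallmatrix}\right)$. Then (i) and (ii) hold. The theta constants of $A$ are the pairwise products of those of $E$. By (T), three of them have fourth powers proportional to $bc,ca,ab$ up to sign. Hence $h(x)\leq4h_\Theta(A)$.
\end{proof}

\section{Bounding the Faltings height}\label{sec:height}

In this section we deduce Proposition~\ref{prop:height} from the following estimate, which is proved afterwards.

\begin{lemma}\label{lem:newform}
Let $\nf$ be a newform of weight two for $\Gamma_0(N)$. Put $d=\dim A_\nf$ and let $b$ be twice the genus of $X_0(N)$. Then $h_F(A_\nf)\leq db(\log b+7)$.
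\end{lemma}

\subsection{Proof of Proposition~\ref{prop:height}}

\begin{proof}
The endomorphism algebra of a simple abelian variety over $\QQ$ is a division algebra acting on the Lie algebra, so its degree divides the dimension. As $\sqrt5\in\End(A)\otimes\QQ$, it follows that $A$ is isogenous to $A_0^{2/d}$, where $A_0$ is simple of dimension $d\in\{1,2\}$ and $F=\End(A_0)\otimes\QQ$ is $\QQ$ or $\QQ(\sqrt5)$ accordingly. The Tate module $V_2A_0$ has dimension two over the field $F\otimes\QQ_2$. Its determinant is the cyclotomic character by the Weil pairing, since the Rosati involution is trivial on the totally real field $F$.

We first choose a good quadratic twist. Let $p$ be odd. Inertia at $p$ fixes $A[2]$, so it acts on $T_2A$ through its maximal pro-$2$ quotient, which is tame and procyclic. Let $\tau\equiv1\pmod2$ be the image of a generator. The eigenvalues of $\tau$ are roots of unity by the semistable reduction theorem. They lie in $1+2\bar\ZZ_2$, so they are $\pm1$. Since $\tau$ has determinant $1$ on $V_2A_0$ over $F\otimes\QQ_2$, either $\tau$ or $-\tau$ is unipotent.

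Twist $A$ by $\QQ(\sqrt D)$, where $D$ is the product of the finitely many odd primes at which $-\tau$ is unipotent. This changes neither $h_F(A)$ nor the hypotheses. We may therefore assume that $\tau$ is unipotent for every odd $p$. Its fixed space in $V_2A$ then has $\QQ_2$-dimension at least two, so the conductor exponent at $p$ is at most $2$. If $p\nmid\nu$, then $\tau$ also has finite order by (ii), and so $\tau=1$.

By (M), $A$ is isogenous to $A'=A_\nf^{2/d}$ for a newform $\nf$ of some level $N$, and $A$ has conductor $N^2$. The preceding paragraph and (C) show that $N$ divides $2^{10}\prod p$, the product being over the odd primes $p\mid\nu$. The genus of $X_0(N)$ is at most $\frac1{12}[\mathrm{SL}_2(\ZZ):\Gamma_0(N)]$, and $p+1\leq p^{4/3}$ for $p\geq3$. Hence
\[
b\leq256\prod(p+1)\leq256\nu^{4/3},\qquad \log b+7\leq13\nu^{2/3}.
\]
Lemma~\ref{lem:newform} now gives $h_F(A')\leq2b(\log b+7)\leq10^4\nu^2$. Finally (I) yields
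\[
h_F(A)\leq10^4\nu^2+4096\bigl(256\log28+2\log(10^4\nu^2)\bigr)\leq4\cdot10^6\nu^2.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:newform}}

Let $J=J_0(N)$. The Hecke algebra $\mathbb T=\ZZ[T_1,T_2,\dots]\subseteq\End(J)$ acts faithfully on the space $\mathcal S$ of weight two cusp forms, which has dimension $b/2$. If $\mathfrak a\subset\mathbb T$ is the annihilator of $\nf$, then $A_\nf=J/\mathfrak aJ$. The differentials of $A_\nf$ are spanned by the $d$ conjugates of $\nf$.

The dual $A_\nf^\vee$ is an abelian subvariety of $J$. It is $\mathbb T$-stable, since $A_\nf$ occurs only once as an isogeny factor of $J$. The composite $\psi:A_\nf^\vee\to J\to A_\nf$ is a polarization. We write $\deg\psi=m^2$ with $m\geq1$.

A nonzero holomorphic differential on $X_0(N)$ has $b-2$ zeros. Therefore
\begin{equation}\label{eq:zeros}
\text{each nonzero form in }\mathcal S\text{ has a nonzero Fourier coefficient of index }\leq b.
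\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:newform}]
We first show that $m\leq b^{2bd}$. Triangularizing the action of $\mathbb T$ on $\mathcal S$ gives $b/2$ characters. Each of them sends $T_n$ to the $n$-th coefficient of a normalized eigenform. By multiplicity one, the character of $\nf$ occurs once. By \eqref{eq:zeros}, each other character differs from it on some $T_n$ with $n\leq b$. A product of fewer than $b/2$ nonzero linear forms cannot vanish on all of $\{0,\dots,b/2\}^b$. So there is an operator
\[
t=\sum_{n\leq b}c_nT_n,\qquad c_n\in\{0,\dots,b/2\},
\]
whose eigenvalue on $\nf$ is a simple root of its characteristic polynomial $\chi\in\ZZ[z]$.

The eigenvalues $\alpha_1,\dots,\alpha_d$ of $t$ on the conjugates of $\nf$ are then simple roots as well. Write $\chi=R\cdot\prod(z-\alpha_j)$, so that $R\in\ZZ[z]$ and $R(\alpha_j)\neq0$. The eigenvalues of $T_n$ obey the trivial bound $n^2$. Hence all roots of $\chi$ have absolute value at most $b^4/2$, and $|R(\alpha_j)|\leq b^{2b}$.

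By Cayley--Hamilton, $R(t)$ maps $\mathcal S$ into the span of the conjugates of $\nf$. So $\mathfrak aR(t)=0$, and $R(t)$ kills $\ker\psi=A_\nf^\vee\cap\mathfrak aJ$. On $A_\nf^\vee$ the operator $R(t)$ is an isogeny of degree $\prod|R(\alpha_j)|^2$. This proves $m\leq b^{2bd}$.

We now relate $m$ to the height. Let $\omega_1,\dots,\omega_d$ be a $\ZZ$-basis of the invariant differentials on the N\'eron model of $A_\nf$. Let $\omega$ be their exterior product and put $V=|\int_{A_\nf(\CC)}\omega\wedge\bar\omega|$. The stable height is at most the height over $\QQ$, so
\begin{equation}\label{eq:volume}
h_F(A_\nf)\leq-\tfrac12\log\bigl(V/(2\pi)^d\bigr).
\end{equation}
Let $\varphi:X_0(N)\to J\to A_\nf$ be the natural map sending the cusp $\infty$ to $0$. This cusp is a section of the smooth locus of $X_0(N)$ over $\ZZ$, with formal parameter $q$. The N\'eron mapping property therefore gives, as in \cite[Prop 2]{Ed},
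\[
(\varphi^*\omega_j)_j=\sum_{n\geq1}a_nq^{n-1}dq\quad\text{with column vectors }a_n\in\ZZ^d.
\]

Consider the hermitian matrix $G=\bigl(i\int_{X_0(N)(\CC)}\varphi^*\omega_j\wedge\varphi^*\bar\omega_k\bigr)_{j,k}$. The alternating form $\int\varphi^*\eta\wedge\varphi^*\eta'$ on $H^1(A_\nf(\CC),\ZZ)$ is, up to sign, the Riemann form of $\psi$. So it has determinant $m^2$. In the complex basis $\omega_j,\bar\omega_j$ its determinant has absolute value $(\det G)^2$. The matrix expressing this basis in an integral one has determinant of absolute value $V$. Therefore
\[
\det G=mV.
\]

The disc $|q|<e^{-2\pi}$ embeds into $X_0(N)(\CC)$. Integrating over this disc alone gives the inequalities of hermitian matrices
\[
G\ \geq\ \sum_{n\geq1}\frac{2\pi}{n}e^{-4\pi n}a_na_n^{\mathsf T}\ \geq\ \frac{2\pi}{b}e^{-4\pi b}\sum_{n\leq b}a_na_n^{\mathsf T}.
\]
The last sum is an integer matrix, and it is positive definite by \eqref{eq:zeros}. So its determinant is at least $1$, and $mV\geq(2\pi e^{-4\pi b}/b)^d$. Inserting this and $m\leq b^{2bd}$ into \eqref{eq:volume}, we conclude that
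\[
h_F(A_\nf)\leq d\bigl(b\log b+2\pi b+\tfrac12\log b\bigr)\leq db(\log b+7).\qedhere
\]
\end{proof}

\end{document}
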